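\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\T{{\mathcal T}}
\def\Hs{{\mathcal H}_{st}(2n)}
\def\SS{{\mathcal S}}
\def\CC{{\mathcal C}}
\def\Sg{\Sigma}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bd{{\bf d}}
\def\hm{\hat\mu}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title[A single missing index and closed characteristics]{A single missing index and the multiplicity of closed characteristics on star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\it Duan, Liu, Long and Wang found $n$ closed characteristics on every non-degenerate compact star-shaped hypersurface in $\R^{2n}$ whose mean indices are nonzero and whose good orbits avoid the Conley--Zehnder index $0$ ($n$ even) or the indices $0,\pm1$ ($n$ odd). We reach the same conclusion, with no condition on the mean indices, as soon as one arbitrary positive integer is avoided, or $0$ when $n$ is even. If the avoided integer is at least $n-2$, we prove moreover that the hypersurface is dynamically convex or has infinitely many closed characteristics. In particular, a smooth non-degenerate star-shaped hypersurface in $\R^6$ which misses one positive index has exactly three or infinitely many closed characteristics.}
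\end{abstract}

\maketitle

\section{Introduction and main results}

This paper has two aims. The first is to reduce the index hypotheses in the multiplicity theorem of H. Duan, H. Liu, Y. Long and W. Wang (Theorem 1.2 of \cite{DLLW2}) to the absence of a single index, which may be chosen freely. The second is to show that a sufficiently high missing index forces a hypersurface with finitely many closed characteristics to be dynamically convex.

Throughout, $n\ge2$, and $\Hs$ is the set of compact $C^3$ hypersurfaces $\Sg\subset\R^{2n}$ which are strictly star-shaped about the origin. A {\it closed characteristic} $(\tau,y)$ is a solution of
\begin{equation}\label{1.1}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0),\qquad \tau>0,
\end{equation}
where $J$ is the standard complex structure and $N_\Sg$ is the outward normal with $N_\Sg(y)\cdot y=1$. It is {\it prime} if $\tau$ is its least period. We write $\T(\Sg)$ for the set of prime closed characteristics modulo time translation, and $y^k$ for the iterate $(k\tau,y)$. The hypersurface is {\it non-degenerate} if $1$ is never an eigenvalue of the linearized Poincar\'e map of an iterate. A closed characteristic is {\it hyperbolic} if this map has no eigenvalue on the unit circle, and {\it elliptic} if it has all its eigenvalues there.

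We grade by the Conley--Zehnder index
$$\mu(y^k)=i(y,k)+1,$$
where $i(y,k)$ is the Maslov-type index used in \cite{DLLW2}. The mean index is $\hm(y)=\lim\mu(y^k)/k$. An iterate $y^k$ of a prime $y$ is {\it good} if $\mu(y^k)\equiv\mu(y)$ mod $2$, and $y$ is {\it non-alternating} if all its iterates are good. A non-degenerate $\Sg$ is {\it dynamically convex} if $\mu(y^k)\ge n+1$ for all $y$ and all $k\ge1$.

\medskip
{\bf Definition 1.1.} {\it The {\rm Morse type numbers} of a non-degenerate $\Sg\in\Hs$ are
$$M_j={}^\#\{(y,k)\in\T(\Sg)\times\N\mid y^k\text{ is good and }\mu(y^k)=j\},\qquad j\in\Z.$$
An integer $\ell$ is a {\rm missing index} of $\Sg$ if $M_\ell=0$.}
\medskip

P. Rabinowitz \cite{Rab} proved that $\T(\Sg)\ne\emptyset$, and it is conjectured that $^\#\T(\Sg)\ge n$. In the non-degenerate case this bound was proved by Y. Long and C. Zhu \cite{LoZ} for convex $\Sg$, and by J. Gutt and J. Kang \cite{GuK} when all indices are at least $n-1$. In \cite{DLLW1,DLLW2}, $\Sg$ is called {\it perfect} if $0$ is missing when $n$ is even, and if $-1,0,1$ are all missing when $n$ is odd. The bound $n$ was proved for non-degenerate perfect hypersurfaces with positive mean indices in \cite{DLLW1} (see also \cite{GGM}), and with nonzero mean indices in \cite{DLLW2}. Related bounds under index exclusions are given in \cite{AbM,Liu,Xie}. Z. Fan and Z. Zhao \cite{FaZ} replaced the exclusions by lower bounds on mean indices.

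E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG1} proved the bound $n$ for smooth dynamically convex hypersurfaces, degenerate or not. In \cite{CGG2} they conjectured that a non-degenerate $\Sg$ with $^\#\T(\Sg)<\infty$ is dynamically convex, and showed in the smooth case that it has no orbit of negative mean index. In \cite{CGG3} they bounded $^\#\T(\Sg)$ from above under dynamical convexity.

Our first result contains Theorem 1.2 of \cite{DLLW2}.

\medskip
{\bf Theorem 1.2.} {\it Let $\Sg\in\Hs$ be non-degenerate. Suppose that it has a missing index $\ell$, where $\ell\ge0$ if $n$ is even and $\ell\ge1$ if $n$ is odd. Then $^\#\T(\Sg)\ge n$.

If $\T(\Sg)$ is finite, it contains at least $n$ non-alternating closed characteristics whose Maslov-type indices have the parity of $n$. At least $n$ of them are non-hyperbolic if $n$ is even, and at least $n-1$ if $n$ is odd.}
\medskip

Nothing is assumed here about mean indices or about orbits of index different from $\ell$. Our second result proves the conjecture of \cite{CGG2} unless every integer $\ell\ge n-2$ occurs as an index and two Morse type numbers coincide.

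\medskip
{\bf Theorem 1.3.} {\it Let $\Sg\in\Hs$ be non-degenerate with $^\#\T(\Sg)<\infty$. The following are equivalent:

{\rm(i)} $\Sg$ has a missing index $\ell\ge n-2$;

{\rm(ii)} $M_{n-1}\ne M_{n+1}$;

{\rm(iii)} $\Sg$ is dynamically convex.}
\medskip

Theorem A and Corollary B of \cite{CGG3} state that for $n\ge3$ a smooth, non-degenerate, dynamically convex $\Sg$ with finitely many prime closed characteristics has at most $2n-3$ of them, and that for $n=3$ they are all elliptic. Together with Theorems 1.2 and 1.3 this gives the following.

\medskip
{\bf Corollary 1.4.} {\it Let $n\ge3$, and let $\Sg\in\Hs$ be $C^\infty$ and non-degenerate, with a missing index $\ell\ge n-2$. Then $n\le{}^\#\T(\Sg)\le2n-3$ or $^\#\T(\Sg)=\infty$.

In particular, a $C^\infty$ non-degenerate star-shaped hypersurface in $\R^6$ with a positive missing index has either infinitely many prime closed characteristics, or exactly three, all elliptic.}
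\medskip

Perfect hypersurfaces in $\R^6$ miss the index $1$. For smooth hypersurfaces, the lower bound in Corollary 1.7 of \cite{DLLW2} therefore becomes the alternative ``three or infinitely many''.

Both theorems rest on a description of the Morse type numbers which needs no index hypothesis.

\medskip
{\bf Theorem 1.5.} {\it Let $\Sg\in\Hs$ be non-degenerate with $^\#\T(\Sg)<\infty$. Then all mean indices are positive, and $M_j\le M_{j+2}$ for all $j\in\Z$. With $m=M_n$,
\begin{equation}\label{1.2}
M_{n+2k}=m,\qquad M_{n+1+2k}=m+1\qquad\text{for all }k\ge0 .
\end{equation}
Moreover $^\#\T(\Sg)\ge n-2M_0$ if $n$ is even, and $^\#\T(\Sg)\ge n-M_1-M_{-1}$ if $n$ is odd.}
\medskip

The argument has three parts.

{\bf Step A.} Generating functions attach a graded vector space $V^t$ over $\Z/p$ to each time $t\in\R$. Its dimension is bounded, and by the Smith inequality it is maximal on arbitrarily long intervals. This idea is taken from \cite{CGG1,CGG2}, which build on E. Shelukhin's work \cite{She}. Our finite-dimensional model is in the spirit of M. Chaperon \cite{Cha} and S. Allais \cite{All}.

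{\bf Step B.} On suitable long intervals the degrees of $V^t$ can only move upwards, and each closed characteristic accounts for one step of size $2$. Hence $M_j$ is $2$-periodic on long ranges of $j$. A common index jump, as in \cite{LoZ,DLLW2}, carries this information back to small $j$. The reflected count of indices which it provides is also used in \cite{FaZ}.

{\bf Step C.} If $M_{n-1}\ne M_{n+1}$, some iterate of an elliptic orbit carries a class $\sigma\in V^T$ with nonzero high powers. Such local products were used for Hamiltonian pseudo-rotations in \cite{CGG0}. We insert $p$ copies of $\sigma^2$ symmetrically into a loop, in analogy with the operations of \cite{SeW}, and deduce that $\sigma$ is invertible. This forces $\dim V^t=1$.

\medskip
{\bf Remark 1.6.} We do not prove $^\#\T(\Sg)\ge n$ for all non-degenerate $\Sg$, and we do not settle the case $\ell=0$ for odd $n$, where \cite{Liu,Xie} give $(n+3)/2$ for nonzero mean indices. The numerical relations obtained here cannot suffice for that case. Let $n\ge9$ be odd and $m=(n+1)/2$. Take $m+1$ index sequences $k\mapsto2k$, together with $k\mapsto2[k\theta]+1$ and $k\mapsto2[k\theta']+1$, where $\theta,\theta'\in(0,1)$ are irrational and $1/\theta+1/\theta'=m$. These $(n+7)/2<n$ sequences give $M_j=0$ for $j\le0$, $M_1=m-1$, and $M_{2k}=m+1$, $M_{2k+1}=m$ for $k\ge1$. They are compatible with Theorems 1.3 and 1.5 and with the Morse relations (\ref{2.3}). We do not claim that a hypersurface realizes them.
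\medskip

We write $[a]$ and $\{a\}$ for the integer and fractional parts of $a$, and $\|a\|$ for its distance from $\Z$. Section 2 recalls the iteration formula and the Morse relations. Section 3 constructs $V^t$, and Section 4 applies Smith theory to it. Theorems 1.5 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

\section{Index iteration and Morse relations for closed characteristics}

There is nothing to prove if $\T(\Sg)$ is infinite. So from now on we assume:

\medskip
(F) {\it $\Sg\in\Hs$ is non-degenerate and $\T(\Sg)=\{(\tau_i,y_i)\}_{1\le i\le q}$ is finite.}
\medskip

Put $\tau_0=\min_i\tau_i$ and $\SS=\bigcup_i\tau_i\Z$. For $k<0$ we let $y^k$ be the orbit traversed $|k|$ times backwards. It has period $k\tau$ and index $-\mu(y^{|k|})$. Negative iterates are not counted in $M_j$.

\medskip
{\bf Theorem 2.1.} (Chapter 8 of \cite{Lon}; cf. Theorem 3.3 of \cite{DLLW2}) {\it For each prime $y$ there are integers $b$ and $0\le r\le n-1$ and irrational numbers $\theta_1,\dots,\theta_r\in(0,1)$ such that for all $k\ne0$
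\begin{equation}\label{2.1}
\mu(y^k)=kb+\sum_{i=1}^r(2[k\theta_i]+1)=k\hm(y)+\sum_{i=1}^r(1-2\{k\theta_i\}).
\end{equation}
If $y$ is hyperbolic, then $r=0$.}
\medskip

The formula for $k<0$ follows from that for $k>0$, since all its terms are odd in $k$. Odd iterates are good, and even iterates are good exactly when $y$ is non-alternating. Also
\begin{equation}\label{2.2}
|\mu(y^k)-k\hm(y)|<n-1 .
\end{equation}

{\bf Theorem 2.2.} (\cite{Vit2,LLW}; cf. Section 2 of \cite{DLLW2}, with degrees shifted by $n+1$) {\it If no mean index vanishes, there are integers $U_j\ge0$ with
\begin{equation}\label{2.3}
M_j=b_j+U_j+U_{j-1},\qquad j\in\Z,
\end{equation}
where $b_j=1$ for $j=n+1,n+3,\dots$, and $b_j=0$ otherwise.}

\section{Generating functions and their homology}

Let $H$ be half the square of the gauge function of $\Sg$, and let $\phi^t$ be the flow of $\dot z=J\nabla H(z)$. On $\Sg$ this is the flow of (\ref{1.1}). It is positively homogeneous and preserves the form $Jz\cdot dz$. As $\nabla H$ is Lipschitz, there is $\delta>0$ such that $z\mapsto w=\frac12(z+\phi^tz)$ is a bi-Lipschitz homeomorphism of $\R^{2n}$ for $|t|<\delta$. Put $f_t(w)=\frac12Jz\cdot\phi^tz$. A direct computation gives
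\begin{equation}\label{3.1}
J\nabla f_t(w)=\phi^tz-z,\qquad \partial_tf_t(w)=H(z),\qquad f_{-t}=-f_t .
\end{equation}
So $f_t$ is positively $2$-homogeneous and $C^{1,1}$, and it is $C^3$ away from $0$.

A {\it word} of length $N$ is a sequence $\ba=(a_1,\dots,a_N)$ with $|a_i|<\delta$. Its {\it time} is the signed sum $|\ba|=\sum a_i$. Concatenation of words is written $\ba\bb$. For words of equal length, $\ba\le\bb$ means that $a_i\le b_i$ for all $i$. On
$$E_N=\Big\{(w,u)\in(\R^{2n})^N\times(\R^{2n})^N\ \Big|\ \sum u_i=0\Big\}$$
define
\begin{equation}\label{3.2}
F_\ba(w,u)=\sum_i\big(Jw_i\cdot u_i-f_{a_i}(w_i)\big)-\frac12\sum_{i<j}Ju_i\cdot u_j .
\end{equation}
The quantity $\frac12\sum_{i<j}Ju_i\cdot u_j$ is the symplectic area of the closed polygon with edges $u_i$. It is invariant under cyclic shifts, and it is additive when a closed polygon is inserted at a vertex of another.

The critical point equations are $u_i=J\nabla f_{a_i}(w_i)$ and $w_i=z+\sum_{j<i}u_j+\frac12u_i$ for some $z\in\R^{2n}$. By (\ref{3.1}), the critical points $\xi_\ba(z)$ correspond to the fixed points $z$ of $\phi^{|\ba|}$. Likewise the kernel of the Hessian corresponds to $\ker(d\phi^{|\ba|}(z)-I)$. So nonzero critical points exist only if $|\ba|\in\SS$, and by (F) they form Morse--Bott manifolds. They have all $w_i\ne0$, so $F_\ba$ is $C^3$ near them.

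Let $S_N$ be the unit sphere of $E_N$. By Euler's identity, the critical points of $F_\ba|_{S_N}$ on the level $0$ are exactly the critical points of $F_\ba$ in $S_N$. Put
$$Z_\ba=\{F_\ba\le0\},\qquad A_\ba=Z_\ba\cap S_N,\qquad X_\ba=Z_\ba\cup\{\infty\}.$$
The one-point compactification $X_\ba$ is the suspension of $A_\ba$. By the Morse--Bott lemma both are compact Euclidean neighborhood retracts, so singular and \v Cech cohomology agree on them. Fix an odd prime $p$, take all coefficients in $\Z/p$, and set
$$V_j(\ba)=\tilde H_{j-n+2nN}(X_\ba).$$

If $\ba\le\bb$, then $X_\ba\subset X_\bb$. Concatenation $E_N\times E_{N'}\to E_{N+N'}$ pulls $F_{\ba\bb}$ back to $F_\ba+F_\bb$. It gives a map $X_\ba\wedge X_\bb\to X_{\ba\bb}$, and hence an associative product
$$V_i(\ba)\otimes V_j(\bb)\to V_{i+j-n}(\ba\bb)$$
which commutes with inclusions. The one-letter word $0$ has $X_0=S^{2n}$. Its fundamental class is denoted by $e\in V_n(0)$.

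\medskip
{\bf Lemma 3.1.} {\it {\rm(i)} If $\ba\le\bb$ and $(|\ba|,|\bb|]\cap\SS=\emptyset$, then $V(\ba)\to V(\bb)$ is an isomorphism.

{\rm(ii)} Multiplication by $e$ is an isomorphism $V(\ba)\to V(\ba0)$.

{\rm(iii)} Up to graded isomorphism, $V(\ba)$ depends only on $t=|\ba|$; we write $V^t$ for it. If $t\notin\SS$, then $\dim V^{-t}=\dim V^t$.

{\rm(iv)} If $0<|\bd|<\tau_0$, then $V(\bd)$ is one-dimensional and lies in degree $n$. If moreover $[|\ba|,|\ba\bd|]\cap\SS=\emptyset$, then multiplication by any nonzero element of $V(\bd)$ is an isomorphism $V(\ba)\to V(\ba\bd)$.}
\medskip

{\bf Proof.} (i) If $|\ba|\notin\SS$, then $0$ is a regular value on $S_N$ along the whole segment from $\ba$ to $\bb$, and a gradient isotopy gives the claim. If $|\ba|\in\SS$, then $A_\ba$ is the intersection of the sets belonging to the other words of this segment, and we use the continuity of \v Cech cohomology.

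(ii) For a point of $E_{N+1}$ put $u=u_{N+1}$. Let $\xi\in E_N$ be obtained by dropping the last entries and replacing $u_N$ by $u_N+u$, and put $v=J(w_{N+1}-w_N-\frac12(u_N+u))$. In the linear coordinates $(\xi,v,u)$ we have
\begin{equation}\label{3.3}
F_{\ba0}=F_\ba(\xi)+v\cdot u ,
\end{equation}
and the image of $Z_\ba\times Z_0$ is $Z'=\{F_\ba(\xi)\le0,\ u=0\}$. Forgetting $v$ maps the complements of both $Z_{\ba0}$ and $Z'$ onto $\{F_\ba(\xi)>0\text{ or }u\ne0\}$, with nonempty open convex fibers. Hence the inclusion of these complements is a homotopy equivalence. Now apply Alexander duality.

(iii) By (i) we may assume $t\notin\SS$. By (ii) two words of time $t$ may be given the same length. They are then joined by a zigzag of inequalities between words with times close to $t$, and (i) applies. The substitution $(w_i,u_i)\mapsto(w_{N+1-i},-u_{N+1-i})$ turns the function of the word $(-a_N,\dots,-a_1)$ into $-F_\ba$. So the second claim is Alexander duality in $S_N$.

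(iv) If all letters of $\bd$ are nonnegative, then $V(\bd)$ is spanned by the image of a power of $e$, and the claim follows from (i) and (ii). A general $\bd$ is joined to such a word by a zigzag as in (iii). \hb

\medskip
Now let $|\ba|=t\in\SS\setminus\{0\}$, and put $\ba^-=\ba-(\epsilon,\dots,\epsilon)$ with $\epsilon>0$ small. The critical set $K\subset A_\ba$ consists of one circle for each iterate $y^k$ of period $t$. Let $B\subset A_\ba$ be the image, under the exponential map of $S_N$, of a small disc bundle in the negative eigenbundle of the Hessian over $K$. Denote its components by $B(y^k)$. For small $\epsilon$ we have $\partial B\subset A_{\ba^-}$.

\medskip
{\bf Lemma 3.2.} {\it The inclusion $(B,\partial B)\to(A_\ba,A_{\ba^-})$ is a homology isomorphism. The bundle $B(y^k)$ has rank $2nN+\mu(y^k)-n-1$, and it is orientable if and only if $y^k$ is good. Thus, in the grading of $V$, the homology of $(X_\ba,X_{\ba^-})$ has a basis consisting of two classes, of degrees $\mu(y^k)$ and $\mu(y^k)+1$, for each good $y^k$ of period $t$.}
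\medskip

{\bf Proof.} The set $A_\ba\setminus K$ is a manifold with boundary. Its interior $\{F_\ba<0\}\cap S_N$ is the increasing union of the interiors of the $A_{\ba^-}$ as $\epsilon\to0$. By Lemma 3.1(i), $A_{\ba^-}\to A_\ba\setminus K$ is a homology isomorphism. The first claim now follows from the Morse--Bott lemma and excision.

The Hessian is the quadratic form (\ref{3.2}) of the $N$ linearized steps. We use the standard fact that the Morse index of such a form differs from the Maslov-type index of the corresponding symplectic path by a constant depending only on $N$ (cf. \cite{Vit1}). Indeed, when the steps are deformed, both change by the intersection number of the end point with the matrices having eigenvalue $1$. For $N$ very small positive rotations the two indices are $2nN$ and $n$. Our path is the sum of the transverse linearized flow and the constant path on the plane spanned by $y$ and $\dot y$. Its Maslov-type index is $\mu(y^k)-1$, which gives the rank.

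Orientability does not depend on the word of time $t$, by (\ref{3.3}) and continuity. So take $N=|k|N_0$ equal letters with $N_0$ even. The cyclic shift $g$ preserves $F_\ba$ and rotates the circle by $1/N_0$ of a turn. On orientations of the fibers it agrees with transport along the circle, up to a constant sign. Hence $g^{N_0}$ acts as the monodromy. On a fiber, $g^{N_0}$ is an orthogonal map whose fixed space is the negative space of $y^{\pm1}$ for the word of length $N_0$. Its determinant is therefore $(-1)^{\mu(y^k)-\mu(y)}$. Finally, as $p$ is odd, a non-orientable disc bundle over a circle has no homology relative to its boundary. \hb

\medskip
{\bf Lemma 3.3.} (cf. Theorem C of \cite{CGG2}) {\it There is a constant $D_*$, independent of $p$, with $\dim V^t\le D_*$ for all $t\in\R$.}
\medskip

{\bf Proof.} Choose $c>0$ with $f_{\delta/2}(w)\ge c|w|^2$, and let $\bd=(\delta/2,\dots,\delta/2)$ have length $N_1$. Then
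$$F_\bd(w,u)\le\frac1{4c}\sum_i|u_i|^2-\frac12\sum_{i<j}Ju_i\cdot u_j .$$
Let $u^0$ be the edge sequence of a regular $N_1$-gon of positive area with unit sides in a complex line. Fix $N_1$ so large that this area exceeds $N_1/4c$. Then $Z_\bd$ contains the linear subspace $\{u\in\R u^0\}$. The class $e^{N_1}$ is represented by its hyperplane $\{u=0\}$, so it vanishes in $V(\bd)$.

By Lemma 3.1(ii), the map $V(\ba0\cdots0)\to V(\ba\bd)$ is therefore zero for every $\ba$. Raise the last $N_1$ letters gradually and apply Lemmas 3.1(i) and 3.2. For $t>0$ we find that $\dim V^t$ is at most twice the number of iterates with period in $(t,t+|\bd|]$. This is at most $2q(|\bd|/\tau_0+1)$. Lemma 3.1 covers $t\le0$. \hb

\medskip
Let $(\tau,y)$ be prime and $|\ba|=k\tau\ne0$. We say that $\alpha\in V_{\mu(y^k)+1}(\ba)$ is {\it carried by $y^k$} if its image in $H_*(Z_\ba,Z_\ba\setminus\{\xi_\ba(z)\})$ is nonzero for every $z\in y(\R)$.

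Suppose that a word $\ba$ arises from $\ba_0$ by inserting words $\ba_1,\dots,\ba_s$, each as an unbroken block. Inserting the variables in the same way gives a linear embedding under which the functions (\ref{3.2}) add. It induces an {\it insertion map} $\iota:X_{\ba_0}\wedge\dots\wedge X_{\ba_s}\to X_\ba$.

\medskip
{\bf Lemma 3.4.} {\it Let $\alpha_i\in V(\ba_i)$ be carried by $y^{k_i}$ for $0\le i\le s$, and let $k=\sum k_i\ne0$. If
\begin{equation}\label{3.4}
\mu(y^k)+1-n=\sum_{i=0}^s\big(\mu(y^{k_i})+1-n\big),
\end{equation}
then $\iota_*(\alpha_0\times\dots\times\alpha_s)\ne0$.}
\medskip

{\bf Proof.} Near $\xi=\xi_\ba(z)$ take Morse--Bott coordinates $(x_0,x_-,x_+)$ with $x_0\in\R^2$ and $F_\ba=|x_+|^2-|x_-|^2$. Forgetting $x_+$ is a local deformation retraction of $(Z_\ba,Z_\ba\setminus\{\xi\})$ onto $(\R^h,\R^h\setminus\{0\})$, where $h=2nN+\mu(y^k)+1-n$. So the local homology is one-dimensional. It is generated by any $h$-dimensional $C^1$ disc in $Z_\ba$ through $\xi$. Indeed, the Hessian is nonpositive on the tangent space of such a disc, which therefore projects isomorphically onto $\R^h$.

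We have $\xi=\iota(\xi_0,\dots,\xi_s)$, where $\xi_i=\xi_{\ba_i}(z_i)$ for suitable $z_i\in y(\R)$. Locally at $\xi_i$, the class $\alpha_i$ is a nonzero multiple of the class of such a disc. The linear embedding $\iota$ maps the product of these discs to a $C^1$ disc in $Z_\ba$ through $\xi$. By (\ref{3.4}) it has dimension $h$. So the class in question is nonzero in the local homology at $\xi$. \hb

\section{Smith theory at times of maximal dimension}

The group $G=\Z/p$ acts on $X_{\bc^p}$ by permuting the $p$ blocks cyclically. The fixed set is a copy of $X_\bc$, because a periodic sequence with $\sum u_i=0$ has sum zero on each block.

We use the following classical facts on Borel cohomology (Section VII.1 of \cite{Bre}). Let $X$ be a compact finite-dimensional $G$-space with $\dim H^*(X)<\infty$. Then $\dim H^*(X^G)\le\dim H^*(X)$, and $H_G^*(X)\to H_G^*(X^G)$ is an isomorphism in high degrees. If the two dimensions are equal, we call $X$ {\it formal}. In that case $H_G^*(X)\to H^*(X)$ is onto, and $H_G^*(X)\cong H^*(BG)\otimes H^*(X)$ is a free $H^*(BG)$-module. Consequently $H_G^*(X)\to H_G^*(X^G)$ is injective. The same holds for reduced cohomology at a fixed base point.

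Put
$$D=\max_{t\in\R}\dim V^t\le D_*,\qquad \Omega=\{t\in\R\mid\dim V^t=D\}.$$
Both depend on $p$. If $|\bc|\in\Omega$, then $p|\bc|\in\Omega$ and $X_{\bc^p}$ is formal. By Lemma 3.1 there is a nonempty open interval $I_0\subset(0,\infty)$ with $\pm I_0\subset\Omega$. Hence
\begin{equation}\label{4.1}
\pm p^hI_0\subset\Omega\qquad\text{for all integers }h\ge0 .
\end{equation}

Let $P_t(\zeta)=\sum_j\dim V_j^t\,\zeta^j$. By Lemma 3.1 this is a right-continuous step function of $t$ with jumps only in $\SS$. We write $P_{t-}$ for its left limit.

\medskip
{\bf Lemma 4.1.} {\it If $t/p\in\Omega\setminus\SS$, then
\begin{equation}\label{4.2}
P_t(\zeta)-P_{t-}(\zeta)=(\zeta-\zeta^{-1})\sum\zeta^{\mu(y^k)},
\end{equation}
where the sum runs over the good iterates of period $t$.}
\medskip

{\bf Proof.} We may assume $t\in\SS$. Take $\ba=\bc^p$ with $|\bc|=t/p$, and put $X=X_\ba$ and $X^-=X_{\ba^-}$. Both spaces are formal, and the inclusion of their fixed sets is a homology isomorphism by Lemma 3.1(i). So we have a short exact sequence
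$$0\to\tilde H_G^*(X)\to\tilde H_G^*(X^-)\to H_G^{*+1}(X,X^-)\to0 .$$
Since $t/p\notin\SS$, the group rotates each critical circle freely. By Lemma 3.2 the last term is the cohomology of $(B/G,\partial B/G)$, up to the suspension shift. Each $B(y^k)/G$ is a disc bundle over a circle, and as $p$ is odd it is orientable exactly when $B(y^k)$ is. The Poincar\'e series of $BG$ is $1/(1-\zeta)$. Therefore
$$\frac{P_{t-}(\zeta)-P_t(\zeta)}{1-\zeta}=\zeta^{-1}(1+\zeta)\sum\zeta^{\mu(y^k)},$$
which is (\ref{4.2}). \hb

\medskip
{\bf Lemma 4.2.} {\it Let $(\tau,y)$ be prime and let $y^k$ be good, with $k\in\Z$ not divisible by $p$. Let $\bc$ be a word of length at least $2$ such that $|\bc|=k\tau/p$ is an interior point of $\Omega$. Then some class in $V(\bc^p)$ is carried by $y^k$.}
\medskip

{\bf Proof.} Put $\ba=\bc^p$. The fixed set of $A_{\ba^-}$ is nonempty, since $F_{\bc^-}$ vanishes where $w=0$, $u_1=-u_2$ and the other $u_i$ are zero. So $A_{\ba^-}$ is formal, like its suspension.

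The group acts freely on the closed oriented manifold $Y=\partial B(y^k)\subset A_{\ba^-}$ and preserves its orientation. Every class in $H^*(A_{\ba^-})$ extends equivariantly, so its restriction to $Y$ is pulled back from $Y/G$. Since $Y\to Y/G$ has degree $p$, the class vanishes on $[Y]$. Hence $[Y]=0$ in $H_*(A_{\ba^-})$, and the relative class of $B(y^k)$ lifts to $H_*(A_\ba)$. The suspension of such a lift is carried by $y^k$. \hb

\medskip
{\bf Lemma 4.3.} {\it Let $|\bc|,|\bc\bd|\in\Omega$, and let $\lambda\in\tilde H_*(X_\bd)$ have even degree. Let $\iota:X_{\bc^p}\wedge X_\bd^{\wedge p}\to X_{(\bc\bd)^p}$ insert one copy of $\bd$ after each copy of $\bc$. If $\alpha\lambda=0$ for all $\alpha\in V(\bc)$, then
$$\iota_*(\beta\times\lambda\times\dots\times\lambda)=0\qquad\text{for all }\beta\in V(\bc^p).$$}

{\bf Proof.} Write $C(X)$ for the singular chains modulo the base point, and represent $\lambda$ by a cycle. We use the shuffle product, which is associative and graded commutative on chains. Define
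\begin{align*}
\psi&:C(X_\bc)\to C(X_{\bc\bd}),&\psi(\alpha)&=\alpha\lambda,\\
\Psi&:C(X_{\bc^p})\to C(X_{(\bc\bd)^p}),&\Psi(\beta)&=\iota_\#(\beta\times\lambda\times\dots\times\lambda).
\end{align*}
Let $\pi:C(X_\bc)^{\otimes p}\to C(X_{\bc^p})$ and $\pi':C(X_{\bc\bd})^{\otimes p}\to C(X_{(\bc\bd)^p})$ be given by concatenation. The chain maps $\Psi,\pi,\pi'$ are $G$-equivariant, and
$$\Psi\circ\pi=\pi'\circ\psi^{\otimes p}.$$

By hypothesis $\psi$ is zero on homology. As we work over a field, it is null-homotopic. The $p$-th tensor powers of homotopic chain maps become equivariantly homotopic after tensoring with a free resolution of the trivial $G$-module (Lemma 1.1 of \cite{May}). So $\psi^{\otimes p}$ is zero on equivariant cohomology, and $\pi^*\Psi^*=0$ there.

The map $\pi^*:\tilde H_G^*(X_{\bc^p})\to\tilde H_G^*(X_\bc^{\wedge p})$ is injective. Indeed, followed by restriction to the diagonal, it is the restriction to the fixed set of the formal space $X_{\bc^p}$. Hence $\Psi^*=0$ on $\tilde H_G^*(X_{(\bc\bd)^p})$. The space $X_{(\bc\bd)^p}$ is formal too, so every ordinary class on it extends equivariantly. Thus $\Psi^*=0$ on ordinary cohomology. \hb

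\section{Proofs of Theorem 1.5 and Theorem 1.2}

{\bf Proof of Theorem 1.5.} We proceed in four steps.

\medskip
{\bf Step 1.} {\it The degrees of $V^t$ move upwards on long intervals.}

Given $L>0$, choose an odd prime $p>(q+1)L/\tau_0$. By (\ref{4.1}), $\Omega$ contains open intervals of length $\tau_0$ arbitrarily far to the right. Each meets $\SS$ in at most $q$ points, so it has a subinterval of length $\tau_0/(q+1)$ disjoint from $\SS$. Multiplying by $p$, we obtain intervals $[s,s']$ of length $L$, with $s$ arbitrarily large, on which (\ref{4.2}) holds everywhere.

Fix a parity, and list the degrees of that parity in $V^t$ with multiplicity as $d_1(t)\le d_2(t)\le\cdots$. By (\ref{4.2}) the length of this list is constant on $[s,s']$. Let $j$ have the opposite parity. Again by (\ref{4.2}), the number of $\nu$ with $d_\nu(t)<j$ drops at time $t$ by the number of good iterates of period $t$ and index $j$. So every $d_\nu$ is non-decreasing, and for $s\le t<t'\le s'$
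\begin{equation}\label{5.1}
\begin{split}
&{}^\#\{\text{good iterates of index $j$ with period in }(t,t']\}\\
&\qquad={}^\#\{\nu\mid d_\nu(t)<j<d_\nu(t')\}.
\end{split}
\end{equation}

{\bf Step 2.} {\it All mean indices are positive.}

Suppose that $\hm(y)\le0$. If $L$ is large, then every interval of length $L$ in $(0,\infty)$ contains the periods of $D_*+1$ odd iterates of $y$ whose indices do not increase with the period. For $\hm(y)=0$ this follows from (\ref{2.2}) by the pigeonhole principle. For $\hm(y)<0$ it follows from (\ref{2.2}) by spacing the iterates widely enough.

Apply this to $[s,s']$. By (\ref{5.1}), each of these iterates has its index crossed at its period by some $d_\nu$. Two of them share the same $\nu$. As $d_\nu$ is non-decreasing, the later one has the strictly larger index, a contradiction. By (\ref{2.2}) it follows that all $M_j$ are finite and that
\begin{equation}\label{5.2}
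M_j=0\qquad\text{for }j\le1-n .
\end{equation}

{\bf Step 3.} {\it A common index jump inside a long interval.}

Split $\T(\Sg)$ into classes according to the value of $\hm(y_i)/\tau_i$. Fix a class $\CC$, with value $\varrho>0$, and let $M_j^\CC$ be its contribution to $M_j$. Fix an integer $R\ge n+1$, and then $\bar m$ with $\bar m\hm(y)>R+n$ for all $y\in\CC$. Let $\eta>0$ be smaller than $1/2n$, than all $\hm(y)/2$, and than all $\|l\theta_i\|$ with $1\le l\le\bar m$. Here the $\theta_i$ are the numbers of Theorem 2.1 for the orbits in $\CC$.

Call an even integer $d$ a {\it center} if there are even integers $k_y>\bar m$ with
\begin{equation}\label{5.3}
|k_y\hm(y)-d|<\eta,\qquad\|k_y\theta_i(y)\|<\eta\qquad\text{for all }y\in\CC\text{ and all }i .
\end{equation}
A large $d=2h$ is a center whenever all the numbers $h/\hm(y)$ and $2h\theta_i(y)/\hm(y)$ are close enough to integers. The return times of a torus translation to a neighborhood of $0$ have bounded gaps. Hence so do the centers.

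For a center $d$ we have
\begin{equation}\label{5.4}
\mu(y^{k_y+l})=d+\mu(y^l)\qquad\text{for }0<|l|\le\bar m,
\end{equation}
since by (\ref{2.1}) the two integers differ by less than $(2n-1)\eta$. By (\ref{2.2}), $|\mu(y^{k_y})-d|\le n-1$. If $|l|>\bar m$ and $k_y+l>0$, then $|\mu(y^{k_y+l})-d|>R$. Also $\mu(y^l)>R$ for $l>\bar m$. Let $e_j^\CC$ be the number of non-alternating $y\in\CC$ with $\mu(y^{k_y})=d+j$. Since $k_y$ is even, for $|j|\le R$ the good positive iterates $y^k$ from $\CC$ of index $d+j$ consist of
\begin{equation}\label{5.5}
M_j^\CC\text{ with }k>k_y,\qquad M_{-j}^\CC\text{ with }k<k_y,\qquad e_j^\CC\text{ with }k=k_y .
\end{equation}
Those with $k>k_y$ are exactly those of period greater than $t_d=(d+\eta)/\varrho$.

Now take $[s,s']$ from Step 1, with $L$ large and then $s$ large compared with $L$. Let $\varrho s+n<j<\varrho s'-n$. By (\ref{2.2}), an iterate of index $j$ has its period in $(s,s']$ if and only if it comes from $\CC$. Remove from this range of $j$ the at most $2D_*$ degrees occurring in $V^s$ and $V^{s'}$. If $L$ is large enough, what remains contains $[d-R,d+R]$ for some center $d$.

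For $|j|\le R$, the set $\mathcal N$ of those $\nu$ with $d_\nu(s)<d+j<d_\nu(s')$ then depends only on the parity of $j$. Apply (\ref{5.1}) to $(s,s']$ and to $(t_d,s']$, and compare with (\ref{5.5}). This gives
$$M_j^\CC+M_{-j}^\CC+e_j^\CC={}^\#\mathcal N,\qquad M_j^\CC={}^\#\{\nu\in\mathcal N\mid d_\nu(t_d)<d+j\}.$$
The second identity shows that $M_j^\CC\le M_{j+2}^\CC$ within $[-R,R]$. In the first, $M_{-j}^\CC=e_j^\CC=0$ for $j\ge n$. So $^\#\mathcal N$ equals $M_n^\CC$ or $M_{n+1}^\CC$, according to the parity of $j$.

We sum over the classes, each with its own center, and put $e_j=\sum_\CC e_j^\CC$. As $R$ is arbitrary, $M_j\le M_{j+2}$ for all $j$, and
\begin{equation}\label{5.6}
M_j+M_{-j}+e_j=\begin{cases}M_n,&j\equiv n\mod2,\\ M_{n+1},&j\equiv n+1\mod2.\end{cases}
\end{equation}
In particular the $e_j$ do not depend on the choices made. They vanish for $|j|\ge n$.

\medskip
{\bf Step 4.} {\it The Morse relations.}

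Theorem 2.2 applies by Step 2. Put $m=M_n$. By (\ref{5.6}), $M_j$ is $2$-periodic for $j\ge n$. So (\ref{2.3}) gives
$$U_{j+1}-U_{j-1}=(-1)^{j-n}(M_{n+1}-1-m)\qquad\text{for }j\ge n .$$
Since all $U_j\ge0$, we must have $M_{n+1}=m+1$. This proves (\ref{1.2}).

Let $q_+$ and $q_-$ be the numbers of non-alternating prime orbits with $\mu\equiv n+1$ and $\mu\equiv n$ mod $2$ respectively. Each such orbit is counted in exactly one $e_j$, and $j$ has the parity of its index. Summing (\ref{5.6}) over $|j|\le n-1$ and using (\ref{5.2}), we get
\begin{align*}
q_+&=n(m+1)-2(M_{n-1}+M_{n-3}+\cdots),\\
q_-&=(n-1)m-2(M_{n-2}+M_{n-4}+\cdots).
\end{align*}
By (\ref{2.3}) we have $M_{n-1}-M_{n-2}+M_{n-3}-\cdots=U_{n-1}\le M_n=m$. Therefore
\begin{equation}\label{5.7}
q_+-q_-=n+m-2U_{n-1}\ge n-m .
\end{equation}
If $n$ is even, then $q_-\ge e_0=m-2M_0$. If $n$ is odd, then $q_-\ge e_1=m-M_1-M_{-1}$. Inserting this in (\ref{5.7}) gives the last assertion of the theorem. \hb

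\medskip
{\bf Proof of Theorem 1.2.} Let $M_\ell=0$. By Theorem 1.5, $M_{\ell-2k}=0$ for all $k\ge0$. Then (\ref{2.3}) yields
\begin{equation}\label{5.8}
U_j=0\quad\text{and}\quad M_j=b_j\qquad\text{for all }j\le\ell .
\end{equation}
The orbits counted by $q_+$ have Maslov-type indices of the parity of $n$. By (\ref{2.1}) and (\ref{5.3}), a hyperbolic orbit can be counted only in $e_0$.

\medskip
{\bf Case 1.} {\it $n$ is even.} Here $M_0=0$ by (\ref{5.8}). So $q_-\ge e_0=m$, and $q_+\ge n$ by (\ref{5.7}). The orbits counted by $q_+$ belong to the $e_j$ with $j$ odd, so none of them is hyperbolic.

\medskip
{\bf Case 2.} {\it $n$ is odd.} Here $M_{-1}=M_0=M_1=0$ by (\ref{5.8}). So $q_-\ge e_1+e_{-1}=2m$, and $q_+\ge n+m$ by (\ref{5.7}). At most $e_0=m+1$ of the orbits counted by $q_+$ are hyperbolic. At least $n-1$ are therefore non-hyperbolic. \hb

\section{Proof of Theorem 1.3}

If $\Sg$ is dynamically convex, then $n$ is a missing index. So (iii) implies (i). If (i) holds, then $U_{n-2}=0$ by (\ref{5.8}), and
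$$M_{n-1}=U_{n-1}\le M_n<M_{n+1}.$$
So (i) implies (ii). We now assume (ii) and prove (iii).

\medskip
{\bf Step 1.} {\it An orbit whose rotation numbers return to zero from one side.}

By (\ref{5.2}) and (\ref{5.6}), $e_{n-1}=M_{n+1}-M_{n-1}$. This is nonzero, hence positive. The number $\eta$ in (\ref{5.3}) can be taken arbitrarily small, and $\T(\Sg)$ is finite. So there is one non-alternating prime orbit $(\tau,x)$ such that for every $\eta>0$ some $k\ge1$ satisfies $\mu(x^k)-k\hm(x)>n-1-\eta$. By (\ref{2.1}), this orbit has $r=n-1$, and its numbers $\theta=(\theta_1,\dots,\theta_{n-1})$ satisfy
\begin{equation}\label{6.1}
\inf_{k\ge1}\sum_i\{k\theta_i\}=0,\qquad \mu(x^l)+1-n=l\hm(x)-2\sum_i\{l\theta_i\}\quad(l\ne0).
\end{equation}

{\bf Step 2.} {\it The choice of $p$ and of an iterate.}

Let $\Gamma$ be the closure of $\Z\theta$ in $\R^{n-1}/\Z^{n-1}$. Let $p$ be any odd prime which exceeds the number of components of $\Gamma$ and satisfies
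$$\varepsilon:=\frac\tau p<\frac{\tau_0}{q+1}.$$
Then $p\Gamma=\Gamma$, so $(\theta,1)$ generates a dense subgroup of $\Gamma\times\Z/p$. Consider the following conditions on $k\in\N$:
\begin{equation}\label{6.2}
p\nmid k,\qquad 0<p\{k\theta_i\}<\min(\theta_i,1-\theta_i)\quad\text{for all }i .
\end{equation}
They say that $k(\theta,1)$ lies in a certain open subset of $\Gamma\times\Z/p$, which is nonempty by (\ref{6.1}). So their solutions have bounded gaps. We can therefore choose a solution $k$ such that $T=k\tau$ satisfies $[T-\tau_0,T+\tau_0]\subset p^hI_0$ for some $h\ge1$. By (\ref{4.1}), the point $T/p$ and the intervals $\pm[T-\tau_0,T+\tau_0]$ lie in the interior of $\Omega$.

\medskip
{\bf Step 3.} {\it An invertible class.}

By Lemma 4.2 there are a word $\bb$ with $|\bb|=T$ and a class $\sigma\in V(\bb)$ carried by $x^k$. Let $\bc$ be a word of length at least $2$ with
$$|\bc|=\varepsilon-T=(1-pk)\tau/p .$$
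By Lemma 4.2 again, some $\beta\in V(\bc^p)$ is carried by $x^{1-pk}$.

By (\ref{6.2}) we have $\{(1\pm pk)\theta_i\}=\theta_i\pm p\{k\theta_i\}$. So (\ref{6.1}) gives
$$\mu(x^{1+pk})+1-n=\big(\mu(x^{1-pk})+1-n\big)+2p\big(\mu(x^k)+1-n\big).$$
Insert two copies of $\bb$ after each copy of $\bc$ in $\bc^p$. Lemma 3.4 shows that
$$\iota_*(\beta\times\sigma^2\times\dots\times\sigma^2)\ne0\qquad\text{in }V\big((\bc\bb\bb)^p\big).$$
The times $|\bc|=\varepsilon-T$ and $|\bc\bb\bb|=\varepsilon+T$ lie in $\Omega$, and $\sigma^2$ has even degree in $\tilde H_*(X_{\bb\bb})$. By Lemma 4.3 there is $\alpha\in V(\bc)$ with $\alpha\sigma^2\ne0$. In particular,
\begin{equation}\label{6.3}
\alpha\sigma\ne0\quad\text{in }V(\bc\bb),\qquad\text{where }|\bc\bb|=\varepsilon\in(0,\tau_0).
\end{equation}

{\bf Step 4.} {\it The maximal dimension is one.}

The interval $(T,T+\tau_0)$ meets $\SS$ in at most $q$ points. So it contains an interval $[t,t+\varepsilon]$ disjoint from $\SS$. Let $|\ba|=t$. By (\ref{6.3}) and Lemma 3.1(iv), the composition
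$$V(\ba)\xrightarrow{\ \cdot\,\alpha\ }V(\ba\bc)\xrightarrow{\ \cdot\,\sigma\ }V(\ba\bc\bb)$$
is an isomorphism. Its source has dimension $D$, because $t\in\Omega$. The middle space has dimension $1$, because $|\ba\bc|=t+\varepsilon-T\in(0,\tau_0)$. Hence $D=1$.

\medskip
{\bf Step 5.} {\it Dynamical convexity.}

Since $D=1$, we have $(0,\tau_0)\subset\Omega$, and so $(0,p\tau_0)\subset\Omega$. Let $0<t<p\tau_0$. Then $P_t$ is a monomial $\zeta^{d(t)}$, and Lemmas 3.1(iv) and 4.1 give
$$\zeta^{d(t)}-\zeta^n=(\zeta-\zeta^{-1})\sum\zeta^{\mu(y^l)},$$
where the sum runs over the good iterates with period in $(0,t]$. So their indices are exactly $n+1,n+3,\dots,d(t)-1$. The prime $p$ may be taken arbitrarily large. Hence $\mu(y)\ge n+1$ for every prime $y$. In (\ref{2.1}) we then have $b=\mu(y)-r\ge2$, so $\mu(y^l)$ increases with $l\ge1$. Thus $\Sg$ is dynamically convex. \hb

\end{document}
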